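\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HM}{\check{\mathit{HM}}}
\newcommand{\HS}{\check{\mathit{HS}}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\Hlf}{H^{\mathrm{lf}}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\DeclareMathOperator{\val}{val}

\title[Complexity of the correction terms of plumbed 3-manifolds]{On the Complexity of the Floer Correction Terms of Plumbed 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that it is $\PSPACE$-complete to decide whether the Fr\o yshov invariant, or equivalently the Ozsv\'ath-Szab\'o $d$-invariant, of a plumbed 3-manifold is positive. We also prove that each of Manolescu's Pin(2)-equivariant correction terms $\alpha$, $\beta$, and $\gamma$ is $\PSPACE$-hard to compute, or even to approximate. Thus, unless $\mathsf{P} = \PSPACE$, the formula $\beta(-Y) = \bar{\mu}(Y)$ for plumbings with at most one bad vertex has no efficiently computable extension to all plumbings. The hardness results also hold for 3-manifolds given by triangulations, and for the Manolescu-Owens invariant of knots. The proof interprets the $d$-invariant of an indefinite plumbing in terms of a two-player game.
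\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The aim of this paper is to determine how hard it is to compute the Floer correction terms of a plumbed 3-manifold. We consider the Fr\o yshov invariant $\delta$, which is half of the Ozsv\'ath-Szab\'o $d$-invariant, together with the invariants $\alpha$, $\beta$, and $\gamma$ that Manolescu \cite{Man} introduced to disprove the triangulation conjecture. For a negative-definite plumbing with at most one bad vertex, Dai \cite{Dai} expressed $\alpha$, $\beta$, and $\gamma$ in terms of $\delta$ and the Neumann-Siebenmann invariant $\bar{\mu}$; see Stoffregen \cite{Sto1} for Seifert spaces. In particular, he proved that $\beta(-Y) = \bar{\mu}(Y)$, a quantity which takes only linear algebra to evaluate. He proposed extending these computations to more complicated graphs. We show that no efficient formula can cover all plumbings, unless every problem solvable in polynomial space is solvable in polynomial time.

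Much is known on the positive side. The involutive homology and the Floer spectrum of an almost-rational plumbing are computed in \cite{DM} and \cite{DSS}. Zemke \cite{Zem1} identified the Heegaard Floer homology of every plumbing tree with the lattice homology of \cite{OS}, \cite{Nem}, \cite{OSS}, and Khan \cite{Khan} deduced N\'emethi's formula for $d$ in the negative-definite case. There are also algorithms for general 3-manifolds \cite{SW}, \cite{MOT}. On the negative side, $\mathsf{NP}$- and $\#\mathsf{P}$-hardness are familiar for the knot genus in 3-manifolds \cite{AHT}, for quantum invariants \cite{JVW}, \cite{KM}, and for counting representations \cite{KS}. We are not aware of an earlier hardness theorem for the correction terms.

There are two constructions of $\alpha$, $\beta$, and $\gamma$, due to Manolescu \cite{Man} and to Lin \cite{Lin1}. We use only formal properties common to both, so our results hold for either one.

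If $\Gamma$ is a plumbing tree with weights $m(v)$, we write $Y_\Gamma$ for the boundary of the plumbing and define the \textit{size} of $\Gamma$ to be $\|\Gamma\| = \sum_v (1 + |m(v)|)$. Running times are measured against $\|\Gamma\|$; that is, the weights are written in unary. All of our trees have odd determinant, so that $Y_\Gamma$ has a unique spin structure, which we drop from the notation. The paper is organized as follows. After reviewing the necessary background, we establish some general estimates on the correction terms of plumbings in Section \ref{sec2}. In Section \ref{sec3}, we use them to prove:

\begin{thm}\label{thmA}
Fix $c < 1$. There is a polynomial-time algorithm which converts a quantified Boolean formula $\Phi$ into a plumbing tree $\Gamma$ of odd determinant, with the following property. If $\Phi$ is true, then $\alpha(Y_\Gamma)$, $\beta(Y_\Gamma)$, $\gamma(Y_\Gamma)$, and $\delta(Y_\Gamma)$ are all at least $\|\Gamma\|^c$. If $\Phi$ is false, then they are all at most $-\|\Gamma\|^c$.
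\end{thm}

Deciding the truth of $\Phi$ is $\PSPACE$-complete \cite{SM}. Hence each of the four invariants is $\PSPACE$-hard to compute, even up to an additive error smaller than $\|\Gamma\|^c$. In Section \ref{sec4}, we prove a matching upper bound for $\delta$:

\begin{thm}\label{thmB}
The problem of deciding whether $\delta(Y_\Gamma) > 0$, given a plumbing tree $\Gamma$ of odd determinant, is $\PSPACE$-complete.
\end{thm}

The idea behind Theorem \ref{thmA} is the following. For a negative-definite plumbing, $d$ is the maximum of a quadratic form over a lattice. For an indefinite plumbing, it is a minimax, of the kind familiar from generating functions in symplectic topology \cite{Vit}. We think of the positive and negative directions as belonging to two players, and build a tree whose minimax is governed by the game underlying $\Phi$. The main difficulty is that the players must use continuous strategies, while only polynomially large penalties are available to keep them honest. We pass from $\delta$ to $\alpha$, $\beta$, and $\gamma$ using the Gysin sequence.

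We close the paper with applications to triangulations and knots, and with some questions which we leave open. All homology is taken with coefficients in $\F = \Z/2\Z$.

\subsection{Pin(2)-Equivariant Monopole Floer Homology}
Let $Y$ be a rational homology sphere with a spin structure. The monopole Floer homology $\HM(Y)$ is a graded $\F[U]$-module, with $\deg U = -2$. It contains an infinite $U$-tower whose bottom lies in grading $2\delta(Y)$, and the quotient by this tower is the reduced homology. There is an isomorphism $\HM(Y) \cong \HF^+(Y)$ \cite{KLT}, \cite{CGH}, \cite{Tau} which preserves absolute gradings \cite{CG}, \cite{HR}, \cite{Ram}. Thus $d = 2\delta$, and the reduced homology is the $U$-torsion submodule of $\HF^-(Y)$, up to a shift.

Let $N(Y)$ be the least positive integer $N$ such that $U^N$ annihilates the reduced homology. By duality and the K\"unneth formula \cite{OS2}, \cite{OS3}, we have
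\begin{equation}\label{eqsum}
\begin{aligned}
d(-Y) &= -d(Y), & d(Y \# Y') &= d(Y) + d(Y'), \\
N(-Y) &= N(Y), & N(Y \# Y') &\leq \max(N(Y), N(Y')).
\end{aligned}
\end{equation}

The Pin(2)-equivariant homology $\HS(Y)$ is a module over $\F[V, Q]/(Q^3)$, with $\deg V = -4$ and $\deg Q = -1$. It contains three infinite $V$-towers, whose bottoms lie in gradings $2\alpha$, $2\beta + 1$, and $2\gamma + 2$. These numbers satisfy $\alpha \geq \beta \geq \gamma$ and $\alpha(Y) = -\gamma(-Y)$. We will need the portion
\begin{equation}\label{eqgysin}
\HS(Y) \xrightarrow{\ \cdot Q\ } \HS(Y) \xrightarrow{\ \iota_*\ } \HM(Y)
\end{equation}
of the exact Gysin sequence \cite[Section 4.3]{Lin1}. Here $\iota_*$ preserves the grading and takes the action of $V$ to that of $U^2$. In Manolescu's setting, (\ref{eqgysin}) comes from the Gysin sequence in Borel homology, together with \cite{LM}.

\subsection{Lattice Homology}
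Let $\Gamma$ be a plumbing tree of odd determinant, not necessarily definite. Denote its number of vertices by $|\Gamma|$, its signature by $\sigma$, and its intersection pairing on $\R^\Gamma$ by $(\cdot, \cdot)$. We write $A(x) = (x, x)$. The \textit{Wu vector} is the unique $\omega \in \{0, 1\}^\Gamma$ such that $(\omega, v) \equiv m(v) \bmod 2$ for every vertex $v$. Set
\[
\Lambda = \tfrac{1}{2}\omega + \Z^\Gamma.
\]
The vectors $2x$, for $x \in \Lambda$, are the characteristic vectors corresponding to the spin structure on $Y_\Gamma$. The values of $A$ on $\Lambda$ lie in a single coset $\mathcal{T}$ of $2\Z$.

Divide $\R^\Gamma$ into unit cubes with vertices in $\Lambda$. For a cube $\Box$ of any dimension, let $w(\Box)$ be the minimum of $A$ over its corners. For $x \in \R^\Gamma$, we define the \textit{corners of $x$} to be those of the smallest cube containing $x$, and write $w(x)$ for the weight of this cube. Then
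\[
S_t = \{x \in \R^\Gamma : w(x) \geq t\}
\]
is a cubical complex, usually noncompact. We write $\Hlf_*$ for homology with locally finite chains. The following is the main input to this paper.

\begin{thm}[Theorem 1.1 of \cite{Zem1}, Theorem 1.1 of \cite{BLZ}]\label{thmlat}
The $U$-adic completion of $\HF^-(Y_\Gamma)$ is isomorphic, as an absolutely graded module, to
\[
\prod_{t \in \mathcal{T}} \Hlf_*(S_t).
\]
Here $U$ acts via the inclusions $S_t \subseteq S_{t-2}$, and $\Hlf_j(S_t)$ lies in grading $t + j - (3\sigma + 2|\Gamma|)/4$.
\end{thm}

The isomorphism is from \cite{Zem1}, and the absolute grading is from \cite{BLZ}; see also \cite{Zem2}. Gradings are normalized so that $d$ is the largest grading of a nontorsion homogeneous element. In these references, the lattice complex is the product of one copy of $\F[[U]]$ for each cube, with $\partial \Box$ the sum of $U^{(w(\Box') - w(\Box))/2}\Box'$ over the facets $\Box'$ of $\Box$. To obtain the form above, note that the elements $U^{(w(\Box) - t)/2}\Box$, for $\Box \subseteq S_t$, span the locally finite chain complex of $S_t$.

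\section{Correction Terms of Plumbed 3-Manifolds}\label{sec2}

In this section, we show how a strategy for one player gives a bound on $d$. We then bound the differences between the four correction terms. Throughout, $\Gamma$ has odd determinant.

\subsection{Cycles and Strategies}
Choose linear coordinates $(y^+, y^-)$ on $\R^\Gamma$ in which $A = A^+(y^+) - A^-(y^-)$, with $A^\pm$ positive definite. Let $b^+$ be the number of positive coordinates. If we round the coordinates of $x$ independently at random to obtain a corner $x'$ with mean $x$, then the expected value of $A(x')$ differs from $A(x)$ by at most $\sum_v |m(v)|/4$. Hence
\begin{equation}\label{eqround}
A(x) \geq w(x) - \|\Gamma\|.
\end{equation}
It follows that $y^+ : S_t \to \R^{b^+}$ is proper for every $t$. We call the induced map
\[
\Hlf_{b^+}(S_t) \to \Hlf_{b^+}(\R^{b^+}) = \F
\]
the \textit{degree}. It is compatible with the action of $U$.

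\begin{lem}\label{lemminimax}
The number $d(Y_\Gamma) + \sigma/4$ is the largest $t$ for which $\Hlf_{b^+}(S_t)$ contains a class of degree one.
\end{lem}

\begin{proof}
On the corners of points of the plane $\Pi^+ = \{y^- = 0\}$, the coordinate $y^-$ is bounded. Thus $\Pi^+ \subseteq S_t$ for $t \ll 0$, and its fundamental class has degree one. Since $\HF^-$ has rank one, the direct limit of the groups $\Hlf_*(S_t)$ as $t \to -\infty$ is one-dimensional. Therefore a class in $\Hlf_j(S_t)$ is nontorsion exactly when $j = b^+$ and its degree is one. Such a class has grading $t + b^+ - (3\sigma + 2|\Gamma|)/4 = t - \sigma/4$.
\end{proof}

Now choose a root of $\Gamma$, and let $p(v)$ denote the parent of $v$. Starting from the leaves, define the \textit{pivots} by
\[
\lambda_v = m(v) - \sum_{p(u) = v} 1/\lambda_u.
\]
For the rest of this section, we assume that no pivot is zero. We call $v$ \textit{positive} or \textit{negative} according to the sign of $\lambda_v$. Orient the spheres of the plumbing so that $(v, p(v)) = -\lambda_v/|\lambda_v|$. Completing the square gives
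\begin{equation}\label{eqsquares}
A(x) = \sum_v \lambda_v y_v^2, \qquad \text{where } y_v = x_v - x_{p(v)}/|\lambda_v|.
\end{equation}
If $v$ is the root, we interpret $x_{p(v)}$ as zero. We take $y^+$ and $y^-$ to consist of the $y_v$ for positive and negative $v$, respectively. Negating all of the weights gives a tree $-\Gamma$ with boundary $-Y_\Gamma$, which has the opposite pivots and the same coordinates $y_v$. If $x'$ is a corner of $x$, then its coordinates $y_v'$ satisfy
\[
|y_v' - y_v| \leq r_v, \qquad \text{where } r_v = 1 + 1/|\lambda_v|.
\]

A \textit{strategy} is a choice of continuous function $s_v : \R \to \R$ for each negative vertex $v$. We say that $x$ \textit{follows} the strategy if $x_v = s_v(x_{p(v)})$ for all negative $v$.

\begin{lem}\label{lemstrategy}
Suppose that $A(x') \geq t$ whenever $x'$ is a corner of a point following a given strategy. Then $d(Y_\Gamma) \geq t - \sigma/4$.
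\end{lem}

\begin{proof}
The points following the strategy form a closed subset $Z$ of $S_t$. Working from the root to the leaves, we can solve continuously for all of the coordinates of $x \in Z$ in terms of $y^+$. Hence $y^+$ maps $Z$ homeomorphically onto $\R^{b^+}$, and $Z$ carries a class of degree one. Now apply Lemma \ref{lemminimax}.
\end{proof}

Applying the same lemma to $-\Gamma$ gives upper bounds for $d(Y_\Gamma)$.

\subsection{Torsion and the Gysin Sequence}
The rank of the reduced homology of a plumbing can be exponential in $\|\Gamma\|$. Its order of $U$-torsion is much smaller.

\begin{lem}\label{lemtorsion}
Let $C(\Gamma) = \sum_v |\lambda_v|(1 + r_v)^2$. Then $N(Y_\Gamma) \leq \lceil C(\Gamma) \rceil$.
\end{lem}

\begin{proof}
Write $C = C(\Gamma)$. It suffices to show that a torsion class in $\Hlf_*(S_t)$ vanishes in $S_{t-2C}$.

We construct a homotopy with one stage for each vertex, treating children before their parents. At the stage for $v$, we move $y_v$ linearly while keeping the other $y_u$ fixed. If $v$ is negative, we move $y_v$ to zero. If $v$ is positive, we move it to
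\[
y_v + 2r_v \max(-1, \min(1, y_v)).
\]
This stage changes only $x_v$ and the coordinates of the descendants of $v$.

We claim that the homotopy keeps $S_t$ inside $S_{t-C}$. Let $x \in S_t$ be moved to $\tilde{x}$ at some time during the stage for $v$, and let $\tilde{x}'$ be a corner of $\tilde{x}$. By symmetry, assume $y_v \geq 0$. Choose a corner $x'$ of $x$ which agrees with $\tilde{x}'$ at the vertices coming after $v$. At $v$ itself, round down if $v$ is positive and up if $v$ is negative. At the earlier vertices, round arbitrarily. We compare the terms of (\ref{eqsquares}) for $x'$ and $\tilde{x}'$.
\begin{enumerate}
\item The terms of the later vertices are equal.
\item If $u$ is earlier and negative, then $|\tilde{y}_u'| \leq r_u$.
\item If $u$ is earlier and positive, then either $|y_u| \geq 1$, in which case $|\tilde{y}_u'| \geq |y_u| + r_u \geq |y_u'|$, or else $|y_u'| \leq 1 + r_u$.
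\item If $v$ is positive, then $\tilde{y}_v' \geq y_v' \geq -r_v$. If $v$ is negative, then $y_v' \geq \tilde{y}_v' \geq -r_v$.
\end{enumerate}
In each case, the term of a vertex $u$ decreases by at most $|\lambda_u|(1 + r_u)^2$. Thus $A(\tilde{x}') \geq A(x') - C \geq t - C$, proving the claim. The homotopy is proper on $S_t$, since it does not decrease $|y^+|$. It ends in the plane $\Pi^+$, which lies in $S_{-C}$.

If $t \leq C$, it follows that the map $\Hlf_*(S_t) \to \Hlf_*(S_{t-2C})$ factors through $\Hlf_*(\Pi^+)$. The generator of the latter group is nontorsion, so every torsion class maps to zero.

If $t > C$, then $y^+$ does not vanish on $S_t$, because the corners of a point with $y^+ = 0$ have $A \leq C$. We can therefore continue the homotopy by multiplying $y^+$ by a factor going from $1$ to infinity. Estimates (2) and (3) still apply, so this gives a proper map $S_t \times [0, \infty) \to S_{t-C}$ extending the inclusion. The inclusion is then zero on locally finite homology.
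\end{proof}

Stoffregen \cite[Theorem 1.3]{Sto2} showed that the Manolescu invariants of the $k$-fold connected sum of $Y$ stay within a bounded distance of $k\delta(Y)$. We need an effective form of this. As in \cite{Lin2} and \cite{Dai}, we obtain information about $\HS$ from the Gysin sequence.

\begin{lem}\label{lemgysin}
For any spin rational homology sphere $Y$, each of $\alpha(Y)$, $\beta(Y)$, and $\gamma(Y)$ differs from $\delta(Y)$ by at most $6N(Y) + 1$.
\end{lem}

\begin{proof}
Write $N = N(Y)$. An element of $\HM(Y)$ of grading less than $2\delta$ is annihilated by $U^N$, since its image lies in the tower and below the bottom of it. Let $z \in \HS(Y)$ have grading less than $2\delta$. Then $\iota_*(V^N z) = 0$, so $V^N z = Qz_1$ by (\ref{eqgysin}). The grading of $z_1$ is again less than $2\delta$. Repeating twice more, we obtain $V^{3N}z = Q^3 z_3 = 0$.

The element in grading $2\gamma + 2 + 12N$ of the tower defining $\gamma$ is not annihilated by $V^{3N}$. Hence $\gamma \geq \delta - 6N - 1$. Applying this to $-Y$ gives $\alpha \leq \delta + 6N + 1$, and the lemma follows from $\alpha \geq \beta \geq \gamma$.
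\end{proof}

\subsection{Examples}
The following two examples will be used in the construction. By a \textit{half-integer} we mean an element of $\Z + 1/2$. Let $\rho(\xi)$ be the distance from $\xi \in \R$ to the half-integers, and let $\hat{\xi}$ be a nearest half-integer. Note that $0 \leq \rho \leq 1/2$ and that $\rho^2$ is 1-Lipschitz.

\begin{exmp}[Lens spaces]\label{exlens}
Let $\Gamma$ be a single vertex of weight $-p$, with $p$ odd and positive. Then $\Lambda$ consists of the half-integers, $A(x) = -px^2$, and $b^+ = 0$. Lemma \ref{lemminimax} gives the familiar value $d = (1 - p)/4$.
\end{exmp}

\begin{exmp}[Heavy leaves]\label{exleaf}
Let $v$ be a leaf of weight $\pm R$, where $R \geq 9$, and suppose that $\omega_v = 1$. Given a point $x$ with a corner $x'$, set $\xi = x_{p(v)}/R$. If $v$ is positive, then $|y_v'| \geq \rho(x'_{p(v)}/R)$, and so
\[
\lambda_v (y_v')^2 \geq R\rho(\xi)^2 - 1.
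\]
If $v$ is negative, we use the \textit{rounding strategy}. This sets $x_v = \hat{\xi}$ when $\xi$ is at distance at least $1/R$ from $\Z$, and interpolates linearly across the remaining intervals. Then $|x_v' - \xi| \leq \rho(\xi) + 2/R$. Hence $|y_v'| \leq \rho(\xi) + 3/R$, and
\[
\lambda_v (y_v')^2 \geq -R\rho(\xi)^2 - 4.
\]
Thus a bundle of $R$ such leaves acts on its parent like the periodic potential $\pm R^2\rho(\xi)^2$, up to an error of order $R$.
\end{exmp}

\section{Plumbings Associated to Games}\label{sec3}

We now turn to the proof of Theorem \ref{thmA}. We first put the formula into a convenient shape. We then construct the plumbing and give a precise statement about its $d$-invariant, which we prove by exhibiting a strategy for each player.

\subsection{The Game}
The following is the standard passage to ``not-all-equal'' clauses; compare \cite{Sch}.

\begin{lem}\label{lemgame}
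Given a quantified Boolean formula $\Phi$, one can construct in polynomial time an even integer $n$ and linear forms $L_1, \ldots, L_l$ in $b_1, \ldots, b_n$, each a sum of three terms $\pm b_i$, with the following property. If $H = \sum_j L_j^2$, then
\[
\val = \min_{b_1 = \pm 1} \ \max_{b_2 = \pm 1} \ \cdots \ \min_{b_{n-1} = \pm 1} \ \max_{b_n = \pm 1} H(b)
\]
is equal to $l$ if $\Phi$ is true, and is at least $l + 8$ if $\Phi$ is false.
\end{lem}

\begin{proof}
We may assume that $\Phi$ is in prenex form, with a nonempty conjunction of clauses having three literals each \cite{SM}. Encode truth values by $\pm 1$. Add a new outermost existential variable $z$, and a new innermost existential variable $z'$ for each clause. Replace a clause with literals $a_1$, $a_2$, $a_3$ by the two forms $a_1 + a_2 + z'$ and $a_3 + z - z'$. One can choose $z'$ so that both equal $\pm 1$ exactly when $a_1$, $a_2$, $a_3$, $z$ are not all equal. This condition is unchanged by negating all variables, so we may assume that $z$ is false, and it then says that the clause holds. Finally, insert unused variables to make the quantifiers alternate, and note that each $L_j^2$ is $1$ or $9$.
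\end{proof}

Set $\epsilon_i = (-1)^{i+1}$, so that $\epsilon_i = 1$ on the moves of the minimizing player. We fix the constants
\[
B = 1024\,l, \quad D = lB + 1, \quad \zeta = \frac{1}{1024\,nD}, \quad M = \frac{2nB}{\zeta^2}, \quad M_i = (n + 1 - i)M.
\]
Finally, let $R$ be an odd multiple of $D$, to be chosen later. \textit{In the rest of this section, the constants implicit in $O(\cdot)$ are bounded by fixed polynomials in $n$ and $l$, independently of $R$.}

As in reductions to subset sum, we record the history of the game in the digits of a single number. The \textit{position} after $i$ moves is the half-integer
\[
h(b_1, \ldots, b_i) = \frac{1}{2}\sum_{k \leq i} b_k B^{i-k}.
\]
Thus a move replaces $h$ by $Bh \pm 1/2$, and the position determines the moves which led to it. To read off $L_j = \sum_k L_{jk}b_k$ from the final position, we use the number
\[
\theta_j^0 = 1 + \frac{1}{4}\sum_k L_{jk}B^{k-n} \in [1/4, 7/4].
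\]

\begin{lem}\label{lemhash}
Suppose that $|\theta_j - \theta_j^0| \leq B^{-n-1}$ and that $|\xi - h(b)| \leq \zeta$ for some $b \in \{\pm 1\}^n$. Then
\[
\left|\rho(\theta_j\xi)^2 - L_j(b)^2/64\right| \leq 2/B + 2\zeta.
\]
\end{lem}

\begin{proof}
We have $\theta_j^0 h(b) = h(b) + \frac{1}{8}\sum_{i,k} L_{jk}b_i B^{k-i}$. The terms with $k > i$ contribute an integer, those with $k = i$ contribute $L_j(b)/8$, and those with $k < i$ contribute at most $1/B$ in absolute value. Since $|h(b)| \leq B^n$ and $\theta_j \leq 2$, it follows that $\theta_j\xi$ is within $2/B + 2\zeta$ of $L_j(b)/8$ plus a half-integer. The lemma follows, since $|L_j(b)| \leq 3$ and $\rho^2$ is 1-Lipschitz.
\end{proof}

\subsection{The Plumbing}
The numbers $\theta_j$ will be reciprocals of pivots. We thus need to adjust a pivot to exponential precision using only small weights. A \textit{tuning leg} of length $k$ is a path of $k$ vertices with weights $4, \ldots, 4, 3$, attached at the end opposite to the $3$, or the negative of such a path.

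\begin{lem}\label{lemtune}
Tuning legs have odd determinant, and their pivots lie between $3$ and $4$ in absolute value. Given a rational number $a \in [0, 1)$ and $K \geq 1$, one can find in polynomial time at most $32K$ tuning legs of length at most $K + 1$ which, when attached to a vertex, increase its pivot by an amount within $9^{-K}$ of $a$.
\end{lem}

\begin{proof}
The determinants of the positive legs satisfy $q_0 = 1$, $q_1 = 3$, and $q_{k+1} = 4q_k - q_{k-1}$. Thus they are odd, the pivots $q_k/q_{k-1}$ lie in $[3, 4]$, and $q_{k-1}q_{k+1} - q_k^2 = 2$. A negative leg of length $k$ and a positive leg of length $k + 1$ together increase the pivot by
\[
g_k = \frac{q_{k-1}}{q_k} - \frac{q_k}{q_{k+1}} = \frac{2}{q_k q_{k+1}}.
\]
Since $g_1 = 2/33$ and $9 \leq g_k/g_{k+1} \leq 16$, the greedy algorithm approximates $a$ to within $g_K \leq 9^{-K}$ by a sum $\sum_{k \leq K} n_k g_k$ with $0 \leq n_k \leq 16$.
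\end{proof}

We now define a rooted tree $\Gamma$, depending on $\Phi$ and $R$.
\begin{enumerate}
\item The \textit{spine} is a path $v_1, \ldots, v_n$, with root $v_1$. The weights are $m(v_i) = \epsilon_i(M_i - B)$ for $i < n$, and $m(v_n) = \epsilon_n M_n$. To each $v_i$ we attach $M_i R$ \textit{heavy leaves} of weight $\epsilon_i R$, and one leaf of weight $-\epsilon_i B$.
\item For each $j$, the vertex $v_n$ has a child $u_j$. To it we attach $R/D$ \textit{heavy leaves} of weight $R$, one leaf of weight $2$, and some tuning legs. Using Lemma \ref{lemtune} with $K = O(1)$, we choose these legs and the weight $m(u_j) \in [0, 5]$ so that $\theta_j = 1/\lambda_{u_j}$ is within $B^{-n-1}$ of $\theta_j^0$. In particular, $1/5 \leq \theta_j \leq 2$.
\item For each $j$, the vertex $v_n$ also has a child $\bar{u}_j$ of weight $-m(u_j)$. To it we attach one leaf of weight $-D$, one leaf of weight $-2$, and the negatives of the tuning legs of $u_j$.
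\end{enumerate}
By construction, $\lambda_{\bar{u}_j} = -\lambda_{u_j}$, so these two vertices cancel in the pivot of $v_n$. Descending induction on $i$ then gives
\[
\lambda_{v_i} = \epsilon_i/B.
\]
We call the $v_i$ and the $u_j$ the \textit{core vertices}, and we call a vertex \textit{auxiliary} if it is neither a core vertex nor a heavy leaf. There are $O(1)$ core and auxiliary vertices, and for these $|\lambda_v|$ and $r_v$ are $O(1)$. There are $O(R)$ heavy leaves. Therefore
\begin{equation}\label{eqsize}
|\Gamma| = O(R), \qquad \|\Gamma\| = O(R^2), \qquad C(\Gamma) = O(R^2).
\end{equation}

\begin{lem}\label{lemwu}
The tree $\Gamma$ has odd determinant, and $\omega_v = 1$ for every heavy leaf $v$.
\end{lem}

\begin{proof}
Consider the equations $(\omega, v) \equiv m(v) \bmod 2$. Each of the vertices $v_i$, $u_j$, and $\bar{u}_j$ has exactly one leaf of even weight, and the equation at this leaf says that $\omega$ vanishes at the parent. All other leaves and legs attached to these vertices have odd determinant, so their equations determine $\omega$ on them. On a heavy leaf, the result is $\omega_v = 1$. The equations at the $v_i$, $u_j$, and $\bar{u}_j$ then determine $\omega$ on the leaves of even weight. Thus there is a unique solution, and the intersection form is invertible modulo two.
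\end{proof}

We can now state the precise result behind Theorem \ref{thmA}.

\begin{thm}\label{thmprecise}
Let $\nu = R^2/(64D)$. If $R$ is larger than a fixed polynomial in $n$ and $l$, then
\[
|d(Y_\Gamma) - \nu \val| \leq 2\nu.
\]
\end{thm}

\subsection{Strategies for the Two Players}
Introduce rescaled coordinates $\xi_i = x_{v_i}/R$ and $\eta_j = x_{u_j}/R$, and set $\xi_0 = 0$. In view of (\ref{eqsquares}) and Example \ref{exleaf}, the function $A/R^2$ is modeled by
\[
E = \sum_{i=1}^n \epsilon_i T_i + P,
\]
where
\[
T_i = \frac{(\xi_i - B\xi_{i-1})^2}{B} + M_i\rho(\xi_i)^2
\qquad \text{and} \qquad
P = \sum_{j=1}^l \left(\frac{(\eta_j - \theta_j\xi_n)^2}{\theta_j} + \frac{\rho(\eta_j)^2}{D}\right).
\]
The term $T_i$ penalizes an illegal $i$th move, and $P$ is the payoff. A continuous strategy cannot always make legal moves. However, it only needs to make an illegal one immediately after the opponent has done so, and the opponent's penalty is then larger because $M_i > M_{i+1}$.

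Fix a sign $\tau = \pm 1$. We call the player who makes the moves with $\tau\epsilon_i = -1$ the \textit{defender}, and the other player the \textit{attacker}. In the discrete game of Lemma \ref{lemgame}, the defender can guarantee that $\tau H(b) \geq \tau\val$ by playing optimally.

\begin{lem}\label{lemplay}
For each move $i$ of the defender, one can specify $\xi_i$ as a continuous function of $\xi_{i-1}$, with $|\xi_i - B\xi_{i-1}| \leq B$, so that the following holds. If the $\xi_i$ obey these rules, and if in addition $\eta_j = \theta_j\xi_n$ for all $j$ in the case $\tau = -1$, then
\[
\tau E \geq \frac{\tau\val - 1}{64D}.
\]
\end{lem}

\begin{proof}
If the defender moves first, let $\xi_1 = b_1/2$ for an optimal move $b_1$. For a later move of the defender, put $\kappa = 1/(8n)$. When $\rho(\xi_{i-1}) \leq 1/2 - \kappa$, we set
\[
\xi_i = B\hat{\xi}_{i-1} + b_i/2.
\]
Here $b_i$ is a fixed optimal move if $\hat{\xi}_{i-1}$ is a position after $i - 1$ moves, and $b_i = 1$ otherwise. Note that $\xi_i$ is then a half-integer. On the remaining intervals we interpolate linearly. Clearly $|\xi_i - B\xi_{i-1}| \leq B$.

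Write $\rho_i = \rho(\xi_i)$ and $\Sigma = \tau\sum_i \epsilon_i T_i$. Thus $\Sigma$ is the sum of the attacker's $T_i$ minus the sum of the defender's. For either value of $\tau$, we have $\tau P \geq -l/(4D)$. Since $\val \leq 9l$, the desired inequality holds whenever $\Sigma \geq l/(2D)$. We consider three cases.

\textit{Case 1: some move of the attacker has $\rho_i > \zeta$.} Pair each move $i$ of the attacker with the following move of the defender, setting $\rho_{n+1} = 0$. If $\rho_{i+1} = 0$, then
\[
M_i\rho_i^2 - M_{i+1}\rho_{i+1}^2 \geq M\rho_i^2.
\]
Otherwise $\rho_i > 1/2 - \kappa$, and
\[
M_i\rho_i^2 - M_{i+1}\rho_{i+1}^2 \geq M_i(1/4 - \kappa) - M_{i+1}/4 \geq M/8.
\]
Hence every pair contributes a nonnegative amount, and some pair contributes at least $M\zeta^2 = 2nB$. If the defender moves first, then $\rho_1 = 0$. The defender's remaining terms $(\xi_i - B\xi_{i-1})^2/B$ sum to at most $nB$. Thus $\Sigma \geq nB$, and we are done.

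In the other two cases, all moves of the attacker have $\rho_i \leq \zeta$. The defender's $\xi_i$ are then equal to $B\hat{\xi}_{i-1} \pm 1/2$, where $\hat{\xi}_0 = 0$. For these moves,
\[
T_i \leq \frac{(1/2 + B\zeta)^2}{B} \leq \frac{1}{4B} + 2\zeta.
\]
For a move of the attacker, let $t_i$ be the half-integer $\hat{\xi}_i - B\hat{\xi}_{i-1}$. Since $\xi_{i-1} = \hat{\xi}_{i-1}$, we have
\[
T_i \geq \frac{(|t_i| - \zeta)^2}{B} \geq \frac{1}{4B} - \zeta.
\]
Each player has $n/2$ moves, so $\Sigma \geq -2n\zeta = -1/(512D)$.

\textit{Case 2: some move of the attacker has $|t_i| \geq 3/2$.} For this move, $T_i \geq 1/(4B) + 1/B$. Hence $\Sigma \geq 1/B - 1/(512D) \geq l/(2D)$, and we are done.

\textit{Case 3: every move of the attacker has $t_i = \pm 1/2$.} Then $\hat{\xi}_n = h(b)$, where $b$ is a play of the discrete game in which the defender has moved optimally. We claim that
\[
\tau P \geq \frac{\tau}{D}\sum_j \rho(\theta_j\xi_n)^2 - \frac{l}{2D^2}.
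\]
For $\tau = -1$, this follows from $\eta_j = \theta_j\xi_n$. For $\tau = 1$, it follows from the fact that $\rho^2$ is 1-Lipschitz, together with the inequality $e^2/\theta_j - |e|/D \geq -\theta_j/(4D^2)$ for $e = \eta_j - \theta_j\xi_n$. Lemma \ref{lemhash} now gives
\[
D\tau E \geq \frac{\tau H(b)}{64} - \frac{2l}{B} - 2l\zeta - \frac{l}{2D} - \frac{1}{512}.
\]
Each of the four error terms is at most $1/512$, and $\tau H(b) \geq \tau\val$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmprecise}]
Fix $\tau = \pm 1$. We define a strategy on the tree $\tau\Gamma$, whose quadratic form is $\tau A$. The negative core vertices of $\tau\Gamma$ are the defender's $v_i$, together with the $u_j$ if $\tau = -1$. On these we use the rules of Lemma \ref{lemplay}. On the negative heavy leaves we use the rounding strategy, and on the negative auxiliary vertices we set $y_v = 0$.

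Let $x$ follow this strategy, and let $x'$ be a corner of $x$. We estimate the terms of (\ref{eqsquares}) for $\tau A(x')$.
\begin{enumerate}
\item The auxiliary vertices contribute at least $-O(1)$, since $|y_v'| \leq r_v$ for the negative ones.
\item By Lemma \ref{lemwu} and Example \ref{exleaf}, the heavy leaves contribute at least
\[
\tau R^2\Big(\sum_i \epsilon_i M_i\rho(\xi_i)^2 + \sum_j \rho(\eta_j)^2/D\Big) - O(R).
\]
\item At $x$ itself, the terms of the core vertices add up to the remaining part of $\tau R^2 E$. If a core vertex has $|y_v| = O(R)$, then passing from $x$ to $x'$ changes its term by $O(R)$. The negative core vertices have $|y_v| \leq BR$.
\end{enumerate}
In particular, the negative terms of $\tau A(x')$ add up to at least $-O(R^2)$. We can therefore choose a constant $C_0 = O(1)$ such that $\tau A(x') \geq \nu\val$ whenever some positive core vertex has $|y_v| \geq C_0 R$. If there is no such vertex, then the three estimates give $\tau A(x') \geq \tau R^2 E - O(R)$. In either case, using Lemma \ref{lemplay} in the second, we obtain
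\[
\tau A(x') \geq \nu(\tau\val - 1) - O(R).
\]
Since $|\sigma| \leq |\Gamma| = O(R)$, Lemma \ref{lemstrategy} shows that
\[
\tau d(Y_\Gamma) = d(Y_{\tau\Gamma}) \geq \nu(\tau\val - 1) - O(R).
\]
If $R$ exceeds a suitable polynomial in $n$ and $l$, the error is at most $\nu$. Taking both values of $\tau$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\Gamma$ be as above, with $R$ large enough that Theorem \ref{thmprecise} applies and $\nu \geq 1$. Then $d(Y_\Gamma) \leq (l + 2)\nu$ if $\Phi$ is true, and $d(Y_\Gamma) \geq (l + 6)\nu$ if $\Phi$ is false. By Example \ref{exlens}, there is a one-vertex plumbing of size $O(R^2)$ whose boundary $Y_0$ has $|d(Y_0) + (l + 4)\nu| \leq 1$. Set $Y_1 = -(Y_\Gamma \# Y_0)$. Then $d(Y_1) \geq \nu$ if $\Phi$ is true, and $d(Y_1) \leq -\nu$ if $\Phi$ is false.

Let $Y$ be the connected sum of $k$ copies of $Y_1$. By (\ref{eqsum}), (\ref{eqsize}), and Lemma \ref{lemtorsion}, we have $N(Y) = O(R^2)$, independently of $k$. We may thus choose $k = O(1)$ so that $k\nu/4 \geq 6N(Y) + 1$. Since $\delta(Y) = kd(Y_1)/2$, Lemma \ref{lemgysin} shows that the four correction terms of $Y$ are all at least $k\nu/4$ if $\Phi$ is true, and all at most $-k\nu/4$ if $\Phi$ is false.

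To present $Y$ by a single tree, take the trees of its summands, join one vertex of each to a new vertex of weight zero, and attach a leaf of weight zero to the new vertex \cite{Neu}. The resulting tree $\Gamma'$ has odd determinant, and $\|\Gamma'\| = O(R^2)$. Since $R^2 = O(\nu)$, we have $k\nu/4 \geq \|\Gamma'\|^c$ once $R$ is a sufficiently large polynomial in $n$ and $l$. For this choice of $R$, the whole construction takes polynomial time.
\end{proof}

\section{Applications and Further Developments}\label{sec4}

\subsection{Computing the Fr\o yshov Invariant in Polynomial Space}
To finish the proof of Theorem \ref{thmB}, we replace the noncompact complex $S_t$ with a finite one of exponential size.

\begin{proof}[Proof of Theorem \ref{thmB}]
Hardness follows from Theorem \ref{thmA}. For the upper bound, let $\Gamma$ be any plumbing tree of odd determinant, and write $s = \|\Gamma\|$. In this proof, $|x|$ is the maximum norm, and $\mathrm{poly}$ stands for a polynomial in $s$. Compute rational coordinates $(y^+, y^-)$ as in Section \ref{sec2}, and let $t$ be the least element of $\mathcal{T}$ greater than $\sigma/4$. By Lemma \ref{lemminimax}, we must decide whether $S_t$ carries a class of degree one.

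Let $X$ consist of the points of $S_t$ with $A^+(y^+) \leq 1$, together with all points satisfying $|(x, v)| \leq 5s$ for every $v$. By (\ref{eqround}) and Cramer's rule, $X$ lies in a box of radius $2^{\mathrm{poly}}$. Let $\varrho = 2^{\mathrm{poly}}$ be a much larger radius. Choose a rational vector $a$ with $A^+(a) \leq 1$ so that the plane $\Pi^- = \{y^+ = a\}$ misses every cube of dimension less than $b^+$ in the box $|x| \leq 2\varrho$. We need only avoid $2^{\mathrm{poly}}$ hyperplanes, so such an $a$ exists with polynomially many digits and can be found by exhaustive search. Consider the following conditions on a chain $z$ of $b^+$-dimensional cubes of $S_t$ lying in this box:
\begin{equation}\label{eqsystem}
\partial z \text{ is supported in } |x| \geq \varrho, \qquad z \text{ meets } \Pi^- \text{ in an odd number of points}.
\end{equation}
This is a linear system over $\F$ of size $2^{\mathrm{poly}}$, each of whose coefficients can be computed in polynomial space. Solvability of a linear system can be decided in space polylogarithmic in its size \cite{Mul}, \cite{Bor}. Thus we can decide in polynomial space whether (\ref{eqsystem}) has a solution.

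Truncating a locally finite cycle of degree one gives a solution. For the converse, it suffices to push $\partial z$ to infinity inside $S_t \setminus X$, since this completes $z$ to a cycle of degree one. Choose an odd, nondecreasing, Lipschitz function $\chi$ which vanishes on $[0, 4s]$ and equals $1$ on $[5s, \infty)$. We use the flow
\[
\dot{x}_v = \chi((x, v)).
\]

This flow preserves $S_t$. Indeed, consider a time interval of length less than $1/2$, starting at $x$. If the coordinate $x_v$ moves during this interval, then $|(x, v)| > 3s$, and it moves monotonically in the direction given by the sign of $(x, v)$. At any lattice point within distance two of $x$, a unit step in this direction increases $A$. Every corner of the final point is obtained from a corner of $x$ by such steps. Hence $w$ does not decrease.

The function $A$ is also nondecreasing along the flow. Outside of $X$, its derivative is at least
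\[
2\max_v |(x, v)| \geq \max(10s, \, 2^{-\mathrm{poly}}|x|).
\]
A trajectory starting in $S_t$ with $|x| \geq \varrho$ stays in the region $|x| \geq \varrho/2$ for time $\varrho/2$. During this time, $A$ increases from at least $t - s$ by at least $2^{-\mathrm{poly}}\varrho^2$. For a suitable choice of $\varrho$, the trajectory avoids $X$ during this time, and afterwards $A$ exceeds its maximum on $X$. Thus the trajectory never meets $X$, and $A$ tends to infinity along it at a uniform rate.
\end{proof}

\subsection{Triangulations, Knots, and the Neumann-Siebenmann Invariant}
Because the weights are written in unary, our results transfer to the usual ways of presenting 3-manifolds and knots.

\begin{cor}\label{cortri}
Each of $\alpha$, $\beta$, $\gamma$, and $d$ is $\PSPACE$-hard to compute for $\Z/2\Z$-homology spheres given by triangulations or by surgery diagrams. The Manolescu-Owens concordance invariant \cite{MO} is $\PSPACE$-hard to compute for knots given by diagrams, even for arborescent knots.
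\end{cor}

\begin{proof}
The manifold $Y_\Gamma$ is blackboard-framed surgery on a link diagram with at most a constant times $\|\Gamma\|$ crossings, from which one obtains a triangulation in polynomial time. It is also the double branched cover of an arborescent link with a diagram of comparable size. This link is a knot, since its determinant is odd. The Manolescu-Owens invariant of a knot is twice the $d$-invariant of its double branched cover. Now apply Theorem \ref{thmA}.
\end{proof}

The invariant $\bar{\mu}(Y_\Gamma) = (\sigma - A(\omega))/8$ can be computed in polynomial time. By contrast, Theorem \ref{thmA} immediately gives:

\begin{cor}\label{cormu}
Fix $c < 1$. Unless $\mathsf{P} = \PSPACE$, no polynomial-time computable function of $\Gamma$ is within $\|\Gamma\|^c/2$ of $\beta(Y_\Gamma)$ for all plumbing trees of odd determinant. The same is true for $\alpha$, $\gamma$, and $\delta$.
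\end{cor}

Similarly, unless $\mathsf{NP} = \PSPACE$, the positivity of a correction term cannot always be certified by data which is checkable in polynomial time, whether that data consists of characteristic vectors, cobordisms, or anything else.

\subsection{Further Developments}
We end with some cases that our arguments do not cover. First, the trees of Section \ref{sec3} are indefinite. For $\delta$ this appears to be essential: if $\Gamma$ is negative definite, then a single point of $\Lambda$ certifies that $\delta > 0$, so the problem lies in $\mathsf{NP}$. We do not know the complexity of $\alpha$, $\beta$, and $\gamma$ for negative-definite plumbings with several bad vertices.

Second, our manifolds have large first homology, since many heavy leaves of the same weight share a parent. We do not know whether Theorem \ref{thmA} holds for integer homology spheres, or whether there is an analogue for the knot Floer invariants $\tau$ and $V_0$.

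Finally, we have proved membership in $\PSPACE$ only for $\delta$, and only for plumbed manifolds. It would be interesting to know whether all four correction terms of an arbitrary triangulated homology sphere can be computed in polynomial space.

\end{document}
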